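\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\frg}{\mathfrak g}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\tY}{\widetilde{\boldsymbol Y}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\hH}{\widehat H}
\newcommand{\hB}{\widehat B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
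\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfE}{\mathsf E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A transfer principle for branched rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be manifolds with affine connections, and let $\bX$ be a branched $p$-rough path on $M$ in the sense of Ferrucci, with $p$ arbitrary. We give a coordinate-free meaning to the equation $\dif_\nabla Y=F(Y,X)\,\dif_\nabla X$, prove that it has a unique maximal solution, and show that the solution is a branched rough path on $N$. This was known for quasi-geometric drivers. We remove that hypothesis without adding anything to the data of $\bX$, and recover the known solution when it holds. For drivers in $\R^d$ the bracket extension can be dropped as well: every branched rough path carries an integration theory in which It\^o's formula, and with it the transfer principle, stops at order two.
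\end{abstract}

\maketitle

\section*{Introduction}

Equations driven by geometric rough paths \cite{Lyo98} obey the ordinary chain rule, and so make sense on any smooth manifold. It\^o equations need a connection. Schwartz, Meyer and \'Emery \cite{Sch82,Mey81,E90} showed that $\dif_\nabla X^c=\dif X^c+\frac12\Gamma^c_{ab}(X)\,\dif[X^a,X^b]$ transforms as a vector. A field of linear maps $F(y,x)\colon T_xM\to T_yN$ therefore determines an intrinsic equation
\[
\dif_\nabla Y=F(Y,X)\,\dif_\nabla X. \tag{$*$}
\]
The pathwise counterpart of It\^o integration is Gubinelli's theory of branched rough paths \cite{Gub10,HK15}. Armstrong, Brigo, Cass and Ferrucci \cite{ABCF22} solved $(*)$ for such paths when $p<3$.

Ferrucci \cite{Fer25} went on to arbitrary $p$. He defines a branched rough path on $M$ by giving, in each chart, a consistent simple version of Kelly's bracket extension \cite{Kel12}. He then constructs $\dif_\nabla X$ and integrates one-forms against it \cite[Theorem 4.3]{Fer25}. His theorem on $(*)$, \cite[Theorem 5.2]{Fer25}, requires the driver to be \emph{quasi-geometric}, that is, to satisfy the quasi-shuffle relations. This hypothesis is what expresses the brackets of $Y$ as integrals against those of $X$. Its removal is the first problem raised in \cite[\S6]{Fer25}, where it is suggested that an iterated bracket extension would be necessary.

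Other approaches change the driver or restrict the geometry. Planarly branched rough paths in $\R^d$ drive equations on homogeneous spaces \cite{CEMM20} and on manifolds with any connection \cite{Wei18,KL23}. For non-planar ones, the elementary differentials of \cite{Wei18,KL23} require a flat torsion-free connection, and Kern and Lyons \cite{KL23} obtain the solution as a rough path only in the geometric case. In Euclidean space, Bellingeri, Ferrucci and Tapia \cite{BFT23} prove an It\^o formula that needs no bracket extension, and Liu and Yang \cite{LY26} lift integrals of one-forms to branched rough paths. Cont \cite{Con26} proves a higher-order change of variable formula on manifolds for paths without enhancement.

In this article we solve $(*)$ for all drivers in Ferrucci's class. Our main result, Theorem \ref{thm:main}, states that the equation is independent of the charts on both manifolds, that it is well posed up to explosion, and that its solution belongs to the same class. No iterated brackets are required, and the quasi-geometric theorem is a special case. For $p<4$ the construction involves no choice, and we write the equation out in Example \ref{ex:34}. For $p\ge4$ it involves one algebraic choice, which we fix explicitly and which does not depend on the manifolds or the path. Our second result, Theorem \ref{thm:bare}, concerns branched rough paths in $\R^d$ with no bracket extension at all. We show that integration against the quadratic bracket can be defined in such a way that the classical It\^o formula and \'Emery's second-order equation hold for every $p$.

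The missing ingredient in $(*)$ is the integral of one controlled path against another. In Euclidean space this can be obtained from a projection of the Hopf algebra onto its primitive elements. We take that idea from \cite{BFT23}; it rests on the freeness theorem of Foissy and Chapoton \cite{Foi02,Cha10}, brought into rough path theory in \cite{BC19}. A fixed projection has no reason to respect changes of chart. We let the projection vary with the point of $M$, applying it in normal coordinates, and prove that it still defines an integral, which is now intrinsic. Identities between integrals are then checked by comparing their projections.

Section \ref{sec:back} collects the background. In Section \ref{sec:lift} we construct the integral and the lift of a controlled path. Section \ref{sec:local} solves the equation in a pair of charts, and Section \ref{sec:mfd} on manifolds. Section \ref{sec:bare} treats drivers without brackets, and Section \ref{sec:concl} lists what remains open.

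\section{Background on branched rough paths}\label{sec:back}

Fix $p\ge1$ and put $r=\lfloor p\rfloor$. The time change $t\mapsto t+\omega(0,t)$ makes a path controlled by $\omega$ H\"older continuous, so we work in the H\"older scale. We write $a_{st}\approx b_{st}$ if the difference is $O(|t-s|^{(r+1)/p})$. Repeated Latin indices are summed. The letters $\beta,\gamma$ denote multi-indices, and $(ab\ldots)$ is the multi-index with entries $a,b,\ldots$

\subsection{Rough paths over a Hopf algebra and their controlled paths}
Let $H=\bigoplus_nH_n$ be a connected graded commutative Hopf algebra with finite-dimensional components. We write $\eps$ for the counit, $h_+=h-\eps(h)$, $P$ for the space of primitives, and $\hH=\prod_nH_n$. The graded dual $U$ is the enveloping algebra of its Lie algebra $\frg$ of primitives, and $P$ is the annihilator of $U_+^2$ in $H_+$. Setting $h\cdot u=(u\otimes\mathrm{id})\Delta h$, we have $\la v,h\cdot u\ra=\la uv,h\ra$, and $\frg$ acts by derivations. We assume throughout that
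\[
\text{$U$ is the free associative algebra on a set $E$ of homogeneous elements of $\frg$.}\tag{F}
\]
For a Connes--Kreimer algebra over a weighted alphabet, $\frg$ is a free Lie algebra \cite{Foi02,Cha10}. By the Shirshov--Witt theorem \cite[Ch.~2]{Reu93}, its graded Lie subalgebras are free on homogeneous generators. Hence (F) holds for Connes--Kreimer algebras and all their graded Hopf quotients.

We fix primitives $\xi^1,\ldots,\xi^d\in H_1$. A smooth function is evaluated on a tuple $k$ of elements of $\hH$ by $f(k)=\sum_\gamma\partial_\gamma f(\eps(k))\,k_+^\gamma/\gamma!$.

\begin{defn}[Rough and controlled paths]
A \emph{rough path} over $H$ is a family $\bX_{st}\in U_{\le r}$, $0\le s\le t\le T$, which is unital and multiplicative and satisfies $\bX_{st}=\bX_{su}\bX_{ut}$ in degrees at most $r$, and for which $\la\bX_{st},h\ra=O(|t-s|^{n/p})$ when $h\in H_n$. Its \emph{trace} is a path $X$ with $X_t-X_s=\la\bX_{st},\xi\ra$, taking values in an open set $O\subset\R^d$.

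A \emph{controlled path} is a bounded map $\bK\colon[0,T]\to H_{\le r}$ such that
\begin{equation}\label{eq:contr}
\la v,\bK_t\ra=\la\bX_{st}v,\bK_s\ra+O(|t-s|^{(r+1-n)/p}),\qquad v\in U_n,
\end{equation}
for $0\le n\le r$. Its \emph{trace} is $K=\eps(\bK)$ and its \emph{positive part} is $\bK_+$.
\end{defn}

We keep one more level than is usual; forgetting it gives a controlled path in Gubinelli's sense. Elements of $\hH$ are tacitly truncated at degree $r$ when they serve as values of controlled paths. Inside integrals, $X$ stands for the controlled path $X_t+\xi$. We use three standard facts.

\begin{enumerate}
\item[(A1)] If a bounded map into $H_1\oplus\dots\oplus H_r$ satisfies \eqref{eq:contr} for $1\le n\le r$, it is the positive part of exactly one controlled path with a given initial trace. This is the sewing lemma \cite[Lemma 4.2]{FH20} for the germ $\la\bX_{st},\bK_s\ra$, whose defect is $\la\bX_{ut}-1,\bK_s\cdot\bX_{su}-\bK_u\ra\approx0$.
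\item[(A2)] Two rough paths with $\bX_{st}\approx\bX'_{st}$ are equal.
\item[(A3)] Let $\bZ$ be a branched rough path over a finite alphabet with weights one, and let $G_q$ be smooth compactly supported vector fields indexed by its letters. Write $[h]_q$ for the grafting of $h$ onto a root labelled $q$, and let $\sfD(z)$ be the series of trees solving $\sfD=z+\sum_q[G_q(\sfD)]_q$. For each $z_0$ there is exactly one continuous path with $z_t\approx\la\bZ_{st},\sfD(z_s)\ra$. It is the solution of $\dif z=\sum_qG_q(z)\,\dif\bZ^q$, and its H\"older constant is bounded independently of $z_0$ \cite[\S8]{Gub10}, \cite[\S3]{HK15}.
\end{enumerate}

\subsection{Consistent bracket extensions}\label{subsec:B}
Consider the Connes--Kreimer algebra over the alphabet $\mathbb N^d\setminus\{0\}$, in which $\gamma$ has weight $|\gamma|$. Put $\bullet_\gamma=[1]_\gamma$ and $\xi^a=\bullet_{(a)}$. For a polynomial $m\in\R[\xi]$ define
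\begin{equation}\label{eq:I}
I(h,m)=\sum_{\gamma\ne0}\frac1{\gamma!}\,[h\,\partial_\gamma m]_\gamma,\qquad\text{so that}\qquad
[h]_\gamma=\sum_{\beta\le\gamma}\binom\gamma\beta I\big(h(-\xi)^{\gamma-\beta},\xi^\beta\big)
\end{equation}
by binomial inversion. One should read $I(h,m)$ as $\int h\,\dif m(X)$. The identity $\Delta[h]_\gamma=[h]_\gamma\otimes1+\sum h_{(1)}\otimes[h_{(2)}]_\gamma$ gives
\begin{equation}\label{eq:DI}
\Delta I(h,m)=I(h,m)\otimes1+\sum h_{(1)}m_{(1)}\otimes I(h_{(2)},m_{(2)}).
\end{equation}

Let $B=B_d$ be the quotient by the smallest ideal that is stable under all graftings and contains every $\rho(m)=I(1,m)-m_+$. By \eqref{eq:DI}, $\Delta\rho(m)=\rho(m)\otimes1+\sum m_{(1)}\otimes\rho(m_{(2)})$. So the ideal is a coideal, and $B$ is a Hopf algebra satisfying (F). The element $\rho(\xi^\gamma)$ is the difference between $\bullet_\gamma$ and Kelly's bracket polynomial. Thus \emph{rough paths over $B$ are the consistent simple bracket extensions of} \cite[\S2]{Fer25}. Here consistency is imposed inside forests with arbitrary labels, which is how it is used in the proofs of \cite[Theorems 2.10 and 3.1]{Fer25}.

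Call a forest \emph{reduced} if all its leaves, isolated vertices included, have weight one. The relation $\rho(\xi^\gamma)=0$ expresses $\bullet_\gamma$ through reduced forests, so these span $B$. They form a basis: on their formal span, define $[1]_\gamma$ by this relation and the other graftings as usual, and all the relations hold. Let
\[
\cT=\mathrm{span}\{[h]_\gamma:h\in B_+\}=\mathrm{span}\{I(h,m):h\in B_+\}
\]
be the span of the reduced trees having an edge, and let $\cK$ be the ideal it generates. The quotient map $\sigma\colon B\to B/\cK=\R[\xi]$ satisfies $\sigma[h]_\gamma=\eps(h)\xi^\gamma$.

The universal property of the Connes--Kreimer algebra and \eqref{eq:I} give the following.
\begin{enumerate}
\item[(U)] Let $\cA$ be a commutative algebra, let $a\in\cA^d$, and let $I_\cA\colon\cA\times\R[\xi]\to\cA$ be bilinear, with $I_\cA(h,1)=0$ and $I_\cA(1,m)=m(a)-m(0)$. There is exactly one algebra morphism $L\colon B\to\cA$ with $L\xi=a$ and $LI(h,m)=I_\cA(Lh,m)$.
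\end{enumerate}
In particular, a smooth map $f\colon O\to\R^e$ and a point $x\in O$ determine a continuous algebra morphism $\Phi_{f,x}\colon\hB_e\to\hB_d$ by
\[
\Phi_{f,x}\xi^i=f^i(x+\xi)-f^i(x),\qquad\Phi_{f,x}I(h,m)=I(\Phi_{f,x}h,\Phi_{f,x}m),
\]
where $I$ is extended to power series. It does not lower degrees, and it preserves the completions of $\cT$ and $\cK$. By uniqueness, $\Phi_{\psi\circ f,x}=\Phi_{f,x}\Phi_{\psi,f(x)}$.

Let $c_{\beta\gamma}(z)$ be the coefficient of $w^\gamma$ in the Taylor series of $(f(z+w)-f(z))^\beta$. From \eqref{eq:I} we get $\Phi_{f,x}[h]_\beta=\sum_\gamma[\Phi_{f,x}(h)\,c_{\beta\gamma}(x+\xi)]_\gamma$. This is the formula for the pushforward in \cite[Theorem 2.10]{Fer25}, which is therefore the rough path characterised by
\begin{equation}\label{eq:push}
\la(f_*\bX)_{st},h\ra\approx\la\bX_{st},\Phi_{f,X_s}h\ra.
\end{equation}
Following \cite[\S4]{Fer25}, a \emph{branched rough path on a manifold $M$} is a family of rough paths over $B_d$, given in charts on overlapping time intervals and related by pushforward under changes of chart.

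\section{The integral and the lift of a controlled path}\label{sec:lift}

In this section and the next, $H$ is any Hopf algebra as above and $\bX$ is a rough path over it. We first isolate the algebraic form of condition \eqref{eq:contr}. Smooth functions on a countable product of lines are understood to depend on finitely many coordinates.

\begin{defn}[Systems]
A \emph{system} is an open subset $Z$ of a finite or countable product of lines, together with a Lie algebra morphism $\eta\mapsto V_\eta$ from $\frg$ to the vector fields on $Z$, and a smooth map $x\colon Z\to O$ with $V_\eta x=\la\eta,\xi\ra$. A smooth map $\Psi\colon Z\to\hH$ is \emph{horizontal} if $V_\eta\Psi=\Psi\cdot\eta$ for all $\eta\in\frg$. It is \emph{closed} if $V_\eta\Psi-\Psi\cdot\eta$ is scalar-valued for all $\eta\in\frg$.
\end{defn}

We extend $V$ to an algebra morphism from $U$ to differential operators; this is a pseudo bialgebra map in the language of \cite{KL23}. Then $\Psi$ is closed if and only if
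\begin{equation}\label{eq:closed}
\la uv,\Psi\ra=V_u\la v,\Psi\ra,\qquad u\in U,\ v\in U_+,
\end{equation}
and horizontal if and only if this also holds for $v=1$. The \emph{free systems} are $O\times\hH^m$ with $V_\eta(x,k)=(\la\eta,\xi\ra,k\cdot\eta)$, and their open subsets. On them $k$ is horizontal. On any system $x+\xi$ is horizontal, and by the chain rule so is every smooth function of horizontal maps.

Each smooth $f\colon Z\to\R$ is the scalar part of exactly one horizontal map $\delta f$, given by $\la u,\delta f\ra=V_uf$. Writing $z$ for the coordinates, it follows that $\delta f=f(\delta z)$. Taylor's formula and the multiplicativity of $\bX$ now give, locally uniformly on $Z$ and for small $t-s$,
\begin{equation}\label{eq:taylor}
f\big(\la\bX_{st},\delta z\ra\big)\approx\la\bX_{st},\delta f\ra=V_{\bX_{st}}f.
\end{equation}

\begin{lem}[Evaluation along a path]\label{lem:eval}
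Let $\Psi$ be a closed map on a system $Z$, and let $z_t$ be a continuous path in $Z$. Assume one of the following.
\begin{enumerate}
\item[(a)] $Z$ is finite-dimensional and $z_t\approx\la\bX_{st},\delta z(z_s)\ra$.
\item[(b)] $Z$ is free, $z_t=(X_t,\bK_t)$ with $\bK$ controlled, and each component $\Psi_n$ depends only on $x$ and $k_0,\ldots,k_n$.
\end{enumerate}
Then $\Psi(z_t)$ satisfies \eqref{eq:contr} for $1\le n\le r$. If $\Psi$ is horizontal, then $\Psi(z_t)$ is a controlled path.
\end{lem}
\begin{proof}
Let $v\in U_n$, $f=\la v,\Psi\ra$ and $\bar z=\la\bX_{st},\delta z(z_s)\ra$. In case (b), $\bar z=(X_t,\bK_s\cdot\bX_{st})$. In both cases $f(z_t)-f(\bar z)=O(|t-s|^{(r+1-n)/p})$. By \eqref{eq:taylor} and \eqref{eq:closed}, $f(\bar z)\approx\la\bX_{st}v,\Psi(z_s)\ra$. Truncating $\Psi$ at degree $r$ removes only terms in which $\bX_{st}$ has degree at least $r+1-n$.
\end{proof}

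In particular, smooth functions of controlled paths are controlled.

\begin{defn}[Splittings]
A \emph{splitting} is a smooth family of continuous linear maps $\pi_x\colon\hH\to\widehat P$, $x\in O$, with $\pi_x1=0$, such that $\pi_x-\pi$ strictly raises degrees for some graded projection $\pi\colon H\to P$. The \emph{density} of a closed map $\Psi$ is $\pi_x\Psi$.
\end{defn}

We fix a splitting. The following lemma is the only place where (F) is used.

\begin{lem}[Closed maps and their densities]\label{lem:dens}
On any system, each smooth map $\theta\colon Z\to\widehat P$ is the density of exactly one closed map $\Psi\colon Z\to\hH_+$.
\end{lem}
\begin{proof}
By (F), the words $u\zeta$, with $\zeta\in E$ and $u$ a non-empty word in $E$, form a basis of $U_+^2$. Condition \eqref{eq:closed} is equivalent to $\la u\zeta,\Psi\ra=V_u\la\zeta,\Psi\ra$ for all such words. Once $\Psi_1,\ldots,\Psi_{n-1}$ are known, these equations prescribe $\Psi_n$ on $U_+^2$, and so determine it up to an arbitrary element of $P_n$. That element is fixed by the degree $n$ part of the equation $\pi_x\Psi=\theta$, which reads $\pi\Psi_n=\theta_n-((\pi_x-\pi)\Psi_{<n})_n$.
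\end{proof}

Let $(x,h,k)\mapsto h\succ_xk\in\hH_+$ be the closed map on $O\times\hH^2$ with density $\eps(h)\pi_xk$. For a constant splitting this is the familiar product of a cofree Hopf algebra \cite{LR06,BFT23}.

\begin{prop}\label{prop:succ}
\begin{enumerate}
\item[(i)] The operation $\succ_x$ is bilinear. The degree $n$ part of $h\succ_xk$ involves only the pairs $(h_i,k_j)$ with $i+j\le n$ and $j\ge1$.
\item[(ii)] If $h$ is horizontal and $k$ is closed on some system, then $h\succ_xk$ is closed on it, with density $\eps(h)\pi_xk$.
\item[(iii)] $1\succ_xk=k_+$ and $g\succ_x(h\succ_xk)=(gh)\succ_xk$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) follows by induction from the recursion in Lemma \ref{lem:dens}. Indeed, $V_\eta$ either differentiates in $x$, or replaces a linear form $\la v,\cdot\,\ra$ in $h$ or $k$ by $\la\eta v,\cdot\,\ra$. For (ii), $V_\eta h=h\cdot\eta$, while $V_\eta k$ differs from $k\cdot\eta$ by a scalar, which does not contribute by (i). The chain rule thus reduces the claim to the free system. In each identity of (iii), the two sides are closed maps on a free system with the same density.
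\end{proof}

\begin{defn}[Integral]
For controlled paths $\bH$ and $\bK$, we let $\int\bH\,\dif\bK$ be the controlled path with initial trace zero and positive part $\bH_t\succ_{X_t}\bK_t$. It exists by Lemma \ref{lem:eval} and (A1).
\end{defn}

Proposition \ref{prop:succ} gives
\begin{equation}\label{eq:assoc}
\int\dif\bK=\bK-K_0,\qquad\int\bG\,\dif\Big(\int\bH\,\dif\bK\Big)=\int\bG\bH\,\dif\bK.
\end{equation}
It also gives a method of proof. Start from finitely many controlled paths, and form sums and integrals in which each integrand is a smooth function of these paths, and each integrator is such a function or an expression already formed. The positive part of the result is a closed map on a free system, evaluated along the paths. By Lemma \ref{lem:dens} and (A1), two such expressions with the same density differ by a constant. We refer to this as \emph{comparing densities}.

The \emph{brackets} of an $\R^e$-valued controlled path $\bY$ are
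\[
\bY^{(\gamma)}=\sum_{\beta\le\gamma}\binom\gamma\beta\int(-\bY)^{\gamma-\beta}\,\dif\bY^\beta,\qquad\gamma\ne0.
\]
By the binomial theorem they do not change when a constant is added to $\bY$. Hence the positive part of $\bY^{(\gamma)}$ is $\sfb_\gamma(X_t,\bY_t)$, where $\sfb_\gamma$ is closed and
\begin{equation}\label{eq:b}
\sfb_\gamma(x,k)=\sum_{\beta\le\gamma}\binom\gamma\beta(-k_+)^{\gamma-\beta}\succ_xk_+^\beta,\qquad\pi_x\sfb_\gamma=\pi_x(k_+^\gamma).
\end{equation}
In particular $\bY^{(\gamma)}=0$ for $|\gamma|>r$. Comparing densities gives Kelly's formula for an arbitrary controlled path:
\begin{equation}\label{eq:kelly}
f(\bY)-f(Y_0)=\sum_{\gamma\ne0}\frac1{\gamma!}\int\partial_\gamma f(\bY)\,\dif\bY^{(\gamma)}.
\end{equation}

By (U) there are continuous algebra morphisms $\Lambda_t\colon\hB_e\to\hH$ with $\Lambda_t\xi^i=(\bY^i_t)_+$ and $\Lambda_tI(h,m)=\Lambda_th\succ_{X_t}\Lambda_tm$. They do not lower degrees.

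\begin{thm}[Lift of a controlled path]\label{thm:lift}
There is exactly one rough path $\tY$ over $B_e$, with trace $Y$, such that $\la\tY_{st},h\ra\approx\la\bX_{st},\Lambda_sh\ra$. It has the following properties.
\begin{enumerate}
\item[(i)] The lift of $f(\bY)$ is $f_*\tY$.
\item[(ii)] If $\bK$ is controlled by $\tY$, then $t\mapsto\Lambda_t\bK_t$ is controlled by $\bX$ and has the same trace.
\item[(iii)] The usual rough integral of $\bK$ against $\tY^{(\gamma)}$ is the trace of $\int\Lambda\bK\,\dif\bY^{(\gamma)}$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $s$. Apply (U) to the algebra of controlled paths on $[s,T]$, with $a=\bY-Y_s$ and $I_\cA(\bH,m)=\int_s\bH\,\dif m(\bY-Y_s)$. Call the resulting morphism $L_s$, and let $\la\tY_{st},h\ra$ be the trace of $L_sh$ at time $t$. This is multiplicative in $h$.

By induction on the construction of $h$ from products and $I$, the value of $L_sh$ at time $s$ is $\Lambda_sh$. The constants in \eqref{eq:contr} for $L_sh$ are bounded uniformly in $s$, because those produced by Lemma \ref{lem:eval} and (A1) depend only on bounds for the inputs. The case $n=0$ of \eqref{eq:contr} gives the stated approximation. The regularity of $\tY$ follows, since $\Lambda_s$ does not lower degrees.

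For $s\le u$ we claim that
\begin{equation}\label{eq:L}
L_sh=\sum\la\tY_{su},h_{(1)}\ra\,L_uh_{(2)}\quad\text{on }[u,T].
\end{equation}
Both sides are multiplicative in $h$ and agree on $\xi$. If \eqref{eq:L} holds for $h$ and $m$, then splitting the integral at $u$ and using \eqref{eq:DI} shows that it holds for $I(h,m)$. This proves the claim. Taking traces gives Chen's relation, so the truncation of $\tY$ is a rough path. It is unique by (A2).

(i) By uniqueness in (U), the morphisms attached to $f(\bY)$ are $\Lambda_t\Phi_{f,Y_t}$, up to degree $r$. Now use \eqref{eq:push} and (A2).

(ii) By \eqref{eq:L}, the value of $L_sk$ at time $t$ is $\Lambda_t(k\cdot\tY_{st})$. As $L_sk$ is controlled, this equals $(\Lambda_sk)\cdot\bX_{st}$ up to the errors allowed in \eqref{eq:contr}. Take $k=\bK_s$. We may replace $\bK_s\cdot\tY_{st}$ by $\bK_t$ at the cost of errors of the same kind, since $\Lambda_t$ is bounded and does not lower degrees.

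(iii) By \eqref{eq:I} and \eqref{eq:assoc},
\begin{equation}\label{eq:Lgraft}
L_s[h]_\gamma=\int_sL_sh\,\dif\bY^{(\gamma)}.
\end{equation}
So the germ $\la\tY_{st},[\bK_s]_\gamma\ra$ of the first integral is approximately $\la\bX_{st},\Lambda_s\bK_s\succ_{X_s}\bY^{(\gamma)}_s\ra$, which is the germ of the second.
\end{proof}

\section{The transfer equation in local coordinates}\label{sec:local}

Let $O\subset\R^d$ and $O'\subset\R^e$ carry affine connections, possibly with torsion. On either set write $\lambda_y=\exp_y^{-1}$, identifying tangent spaces with the ambient space, and put $\tG^i_\gamma(y)=(\partial_\gamma\lambda^i_y)(y)$. These are the transfer symbols of \cite[Definition 4.1]{Fer25} with one upper index. To see this, insert $\lambda_y^i$ into that definition: its symmetrised covariant derivatives of order at least two vanish at $y$.

For a controlled path with trace in $O'$ we define
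\[
\int\dif_\nabla\bY^i=\sum_{\gamma\ne0}\frac1{\gamma!}\int\tG^i_\gamma(\bY)\,\dif\bY^{(\gamma)},
\]
and likewise on $O$. Its positive part is $\ell^i(X_t,\bY_t)$, where $\ell^i=\sum_\gamma\tG^i_\gamma(k)\succ_x\sfb_\gamma/\gamma!$ is closed. By \eqref{eq:b} its density is
\begin{equation}\label{eq:ell}
\pi_x\ell(x,k)=\pi_x\lambda_{\eps(k)}(k).
\end{equation}
Suppose that $\psi$ maps parametrised geodesics to parametrised geodesics, as a change of chart does. Then $\lambda_{\psi(y)}\circ\psi=D\psi(y)\lambda_y$, and comparing densities yields
\begin{equation}\label{eq:vector}
\int\dif_\nabla\psi^j(\bY)=\int\partial_i\psi^j(\bY)\,\dif_\nabla\bY^i.
\end{equation}

\begin{defn}[Transfer equation]
Let $F^i_a$ be smooth functions on $O'\times O$. A controlled path $\bY$ with trace in $O'$ \emph{solves the transfer equation} if, as controlled paths,
\begin{equation}\label{eq:rde}
\int\dif_\nabla\bY^i=\int F^i_a(\bY,X)\,\dif_\nabla X^a.
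\end{equation}
\end{defn}

The brackets of $\bY$ appear on the left, so the equation is implicit. To put it in standard form, fix a homogeneous basis $\cQ$ of $P$. The paths $\la\bX_{0t},q\ra+q$, for $q\in\cQ$ of degree at most $r$, are controlled. Lift them by Theorem \ref{thm:lift} using the \emph{constant} splitting $\pi$, and restrict the lift to forests with labels of weight one. We obtain an ordinary branched rough path $\bZ$, determined by $\bX$.

\begin{thm}[Reduction to standard form]\label{thm:local}
There are a structure of system on $O\times O'$ and a horizontal map $J\colon O\times O'\to\hH^e$ with $\eps J(x,y)=y$, such that
\begin{equation}\label{eq:J}
\pi_x\big(\lambda_y(J)-F(y,x)\lambda_x(x+\xi)\big)=0
\end{equation}
and the following holds. Write $\pi J=\sum_qG_q\,q$. The solutions of \eqref{eq:rde} are exactly the paths $\bY_t=J(X_t,Y_t)$ for which
\begin{equation}\label{eq:standard}
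\dif Y=\sum_{q\in\cQ,\ |q|\le r}G_q(X,Y)\,\dif\bZ^q.
\end{equation}
In particular, solutions exist locally in time and are determined by $Y_0$.
\end{thm}
\begin{proof}
There are three steps.

\emph{Step 1: the coefficients of a solution.} On the free system of pairs $(x,k)$ with $\eps(k)\in O'$, consider the closed map
\[
\sfE(x,k)=\ell(x,k)-F_a(k,x+\xi)\succ_x\ell^a(x,x+\xi).
\]
By (A1), $\bY$ is a solution if and only if $\sfE(X_t,\bY_t)$ vanishes up to degree $r$ for all $t$. The terms of $\ell(x,k)$ with $|\gamma|=1$ add up to $k_+$. The other terms contain at least two factors $k_+$, and $\ell^a$ has positive degree. Hence Proposition \ref{prop:succ}(i) shows that
\begin{equation}\label{eq:tri}
\sfE_n(x,k)=k_n+\text{a smooth function of }(x,k_0,\ldots,k_{n-1}),\qquad n\ge1.
\end{equation}
So $\sfE=0$ has exactly one solution $k=J(x,y)$ with $k_0=y$, and $J$ is smooth. A controlled path solves \eqref{eq:rde} if and only if $\bY_t=J(X_t,Y_t)$ for all $t$. Applying $\pi_x$ to $\sfE=0$ and using \eqref{eq:ell} gives \eqref{eq:J}.

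\emph{Step 2: $J$ is horizontal.} Put $V_\eta=\la\eta,\xi^a\ra\partial_{x^a}+\la\eta,J^i\ra\partial_{y^i}$. At the point $(x,J(x,y))$, consider the linear equation $D\sfE(\dot x,\dot k)=0$ with $\dot x=\la\eta,\xi\ra$ and $\dot k_0=\la\eta,J\ra$. By \eqref{eq:tri} it has only one solution $\dot k$. Differentiating $\sfE(x,J)=0$ shows that $V_\eta J$ is a solution. So is $J\cdot\eta$, because $\sfE$ is closed, takes values in $\hH_+^e$ and vanishes at this point. Therefore $V_\eta J=J\cdot\eta$.

It follows that $V_\eta V_\zeta y=\la\eta\zeta,J\ra$, so $[V_\eta,V_\zeta]$ and $V_{[\eta,\zeta]}$ agree on $y$. Both annihilate $x$. Thus $O\times O'$ is a system, and in the coordinates $z=(x,y)$ we have $\delta z=(x+\xi,J)$. By Step 1 and Lemma \ref{lem:eval}(a), the solutions of \eqref{eq:rde} correspond to the continuous paths $z_t=(X_t,Y_t)$ with
\begin{equation}\label{eq:davie}
z_t\approx\la\bX_{st},\delta z(z_s)\ra.
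\end{equation}

\emph{Step 3: the standard form.} Let $\succ$ be the operation of the constant splitting $\pi$, and extend $G_q$ to the $x$-coordinates by $\pi\delta z=\sum_qG_q\,q$. Primitives are closed constant maps, so Lemma \ref{lem:dens} gives
\begin{equation}\label{eq:fix}
\delta z=z+\sum_{q}G_q(\delta z)\succ q.
\end{equation}
By Theorem \ref{thm:lift}, $\la\bZ_{st},h\ra\approx\la\bX_{st},\Lambda h\ra$, where $\Lambda$ is the algebra morphism with $\Lambda[h]_q=\Lambda h\succ q$. If $\sfD$ is the series in (A3), then $\Lambda\sfD$ solves \eqref{eq:fix} up to degree $r$. That equation determines its solution degree by degree, so $\Lambda\sfD=\delta z$ up to degree $r$. Hence \eqref{eq:davie} is equivalent to $z_t\approx\la\bZ_{st},\sfD(z_s)\ra$. The $x$-component of this relation is satisfied by $X$ alone, and the $y$-component is \eqref{eq:standard}. Local existence and uniqueness follow from (A3) after cutting off the $G_q$.
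\end{proof}

\section{Branched RDEs on manifolds}\label{sec:mfd}

We now take $H=B_d$, and construct a splitting that depends on the connection of $M$ but not, as far as integrals are concerned, on the chart. We first choose its leading part.

\begin{lem}[A universal complement]\label{lem:C}
There are graded subspaces $\cC\subset B_d$, $d\ge1$, such that $B_+=P\oplus\cC$ and $\cT\subset\cC\subset\cK$, and which are preserved by $\Phi_{A,0}$ for all linear maps $A$. In degrees at most three, necessarily $\cC=\cT$.
\end{lem}
\begin{proof}
Let $\tau=\sum_\gamma[h_\gamma]_\gamma$ with $h_\gamma\in B_+$. Applying $\mathrm{id}\otimes\sigma$ to $\Delta\tau-\tau\otimes1$ gives $\sum h_\gamma\otimes\xi^\gamma$. If $\tau$ is primitive, this equals $1\otimes\sigma\tau=0$. Hence $P\cap\cT=0$. The $\bullet_\gamma$ are primitive and $\sigma\bullet_\gamma=\xi^\gamma$, so
\begin{equation}\label{eq:P}
P+\cK=B_+,\qquad P=\mathrm{span}\{\bullet_\gamma\}\oplus(P\cap\cK).
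\end{equation}
We therefore need a complement of $P\cap\cK$ in $\cK$ that contains $\cT$.

Let $B(n)$ be the span of the reduced forests that use each of $n$ letters exactly once, and declare these forests orthonormal. Let $\cT(n),\cK(n),P(n)$ be the corresponding parts of $\cT,\cK,P$. Define $\cC(n)$ as the sum of $\cT(n)$ and the orthogonal complement of $\cT(n)+(P(n)\cap\cK(n))$ in $\cK(n)$. It is stable under the symmetric group $\mathfrak S_n$. The degree $n$ part of $B_d$ is $B(n)\otimes_{\mathfrak S_n}(\R^d)^{\otimes n}$, compatibly with the coproduct and with linear substitutions. Since this functor is exact, $\cC=\bigoplus_n\cC(n)\otimes_{\mathfrak S_n}(\R^d)^{\otimes n}$ has the required properties.

Finally, up to degree three $\cK$ is spanned by $\cT$ and the forests $[\xi^a]_b\,\xi^c$. Each of these is congruent modulo $\cT$ to
\begin{equation}\label{eq:kappa}
\kappa^{abc}=[\xi^a]_b\,\xi^c-[[\xi^a]_b]_c-[\xi^a\xi^c]_b-[\xi^a]_{(bc)},
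\end{equation}
which is one of Kelly's bracket polynomials and is primitive.
\end{proof}

From now on $\cC$ is the complement just constructed, and $\pi$ is the projection onto $P$ along $\R\oplus\cC$. In a chart of $M$ we set
\[
\pi_x=\pi\circ\Phi_{\exp_x,0},\qquad\cC_x=\hB_+\cap\ker\pi_x=\Phi_{\lambda_x,x}\widehat\cC.
\]
This is a splitting, because $\exp_x$ is tangent to the identity at $0$. The maps $\Phi$ preserve $\widehat\cT$ and $\widehat\cK$, so
\begin{equation}\label{eq:sandwich}
\widehat\cT\subset\cC_x\subset\widehat\cK.
\end{equation}

\begin{prop}[The integral is intrinsic]\label{prop:inv}
\begin{enumerate}
\item[(i)] We have $h\succ_x\bullet_\gamma=[h]_\gamma$, and $h\succ_xm=I(h,m)$ for every power series $m$ in $\xi$.
\item[(ii)] Let $f$ be a change of chart, and let $\succ'$ be the operation in the new chart. Then
\[
\Phi_{f,x}(h\succ'_{f(x)}k)=\Phi_{f,x}h\succ_x\Phi_{f,x}k.
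\]
\end{enumerate}
\end{prop}
\begin{proof}
(i) The map $(x,h)\mapsto[h]_\gamma$ is closed by the formula for $\Delta[h]_\gamma$. By \eqref{eq:sandwich} its density is $\eps(h)\pi_x\bullet_\gamma$, which is also the density of $h\succ_x\bullet_\gamma$. This proves the first identity. It follows that $m_+=I(1,m)=\sum_\gamma\partial_\gamma m\succ_x\bullet_\gamma/\gamma!$, and Proposition \ref{prop:succ}(iii) gives the second.

(ii) Write $\Phi_x=\Phi_{f,x}$. Since $\lambda'_{f(x)}\circ f=Df(x)\lambda_x$ and $\cC$ is invariant under linear maps,
\begin{equation}\label{eq:Cinv}
\Phi_x\cC'_{f(x)}=\Phi_{\lambda_x,x}\Phi_{Df(x),0}\widehat\cC=\cC_x.
\end{equation}
Fix $x$ and $\eta\in\frg$, and put $\partial_\eta=\la\eta,\xi^a\ra\partial_{x^a}$. The functional $\eta'=\eta\circ\Phi_x$ belongs to $\frg$, because $\Phi_x$ is an algebra morphism that does not lower degrees. We claim that
\begin{equation}\label{eq:flat}
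(\Phi_xh)\cdot\eta=\Phi_x(h\cdot\eta')+(\partial_\eta\Phi_x)h.
\end{equation}
The scalar parts agree for all $h$, by the definition of $\eta'$. Both sides are derivations along $\Phi_x$, and on $\xi^c$ both equal $\la\eta,\xi^a\ra\partial_af^c(x+\xi)$. By \eqref{eq:DI}, modulo scalars,
\[
I(h,m)\cdot\eta\equiv I(h\cdot\eta,m)+I(h,m\cdot\eta),
\]
and the same holds for $\eta'$. As $\Phi_x$ commutes with $I$, the claim passes from $h$ and $m$ to $I(h,m)$. It therefore holds in general.

By \eqref{eq:flat}, the differential of $\Theta(x,h,k)=(f(x),\Phi_x^{-1}h,\Phi_x^{-1}k)$ sends $V_\eta$ to $V_{\eta'}$. Let $\Psi'$ be $\succ'$ composed with $\Theta$, and let $\Psi=\Phi_x\Psi'$. Modulo scalars,
\[
V_\eta\Psi\equiv(\partial_\eta\Phi_x)\Psi'+\Phi_x(\Psi'\cdot\eta')=\Psi\cdot\eta,
\]
so $\Psi$ is closed. By \eqref{eq:Cinv}, $\Psi-\eps(h)k_+\in\cC_x$. Thus $\Psi$ has density $\eps(h)\pi_xk$, and $\Psi=h\succ_xk$ by Lemma \ref{lem:dens}.
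\end{proof}

By (i), the morphisms $\Lambda_t$ attached to the controlled path $f(X)$ are $\Phi_{f,X_t}$. Its lift is therefore $f_*\bX$, and Theorem \ref{thm:lift}(i) gives $(\psi\circ f)_*\bX=\psi_*f_*\bX$. Moreover, integrals against the brackets of $X$ are the usual rough integrals against $\bX^{(\gamma)}$.

If $f$ is a change of chart, Theorem \ref{thm:lift}(ii) shows that $\bK'_t\mapsto\Phi_{f,X_t}\bK'_t$ is a trace-preserving bijection from the paths controlled by $f_*\bX$ to those controlled by $\bX$. We call it \emph{transport}. It commutes with smooth functions, and by Proposition \ref{prop:inv}(ii) with integrals. Hence it also preserves brackets and lifts.

An \emph{$N$-valued controlled path} is a continuous path in $N$ together with controlled paths above it, given locally in time for each pair of charts of $M$ and $N$. These are required to be related by transport under changes of chart on $M$, and by $\bY\mapsto\psi(\bY)$ under changes of chart $\psi$ on $N$.

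\begin{thm}[Branched RDEs on manifolds]\label{thm:main}
Let $M$ and $N$ be manifolds with affine connections, let $F(y,x)\colon T_xM\to T_yN$ be a smooth field of linear maps, and let $y_0\in N$. Let $\bX$ be any branched $p$-rough path on $M$, with $p\ge1$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:rde} does not depend on the charts of $M$ and $N$. It has a unique maximal solution among $N$-valued controlled paths with $Y_0=y_0$. Either this solution is defined on $[0,T]$, or it is defined on some $[0,\tau)$ and leaves every compact subset of $N$ as $t\uparrow\tau$.
\item[(ii)] The lifts of the solution form a branched rough path $\tY$ on $N$. In any charts, and with the usual rough integrals,
\[
\sum_\gamma\frac1{\gamma!}\int\tG^i_\gamma(Y)\,\dif\tY^{(\gamma)}=\sum_\beta\frac1{\beta!}\int F^i_a(\bY,X)\,\tG^a_\beta(X)\,\dif\bX^{(\beta)}.
\]
\item[(iii)] Let $\cQ$ consist of the $\bullet_\gamma$ and a homogeneous basis of $P\cap\cK$. In any charts the equation is equivalent to \eqref{eq:standard}, and the coefficients $G_\gamma=G_{\bullet_\gamma}$ are given by the Taylor expansion
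\begin{equation}\label{eq:geod}
y+\sum_\gamma G_\gamma(x,y)\,w^\gamma=\exp_y\big(F(y,x)\exp_x^{-1}(x+w)\big).
\end{equation}
\item[(iv)] If $\bX$ is quasi-geometric, then $Y$ and $\tY$ are the solution and the bracket extension of \cite[Theorem 5.2]{Fer25}. If $N=\R^e$ is flat, the equation is an ordinary RDE driven by $\bX$. If in addition $F$ does not depend on $y$, then $Y-y_0$ is the integral of \cite[Theorem 4.3]{Fer25}.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $\psi$ be a change of chart on $N$. If $\bY$ solves \eqref{eq:rde}, then by \eqref{eq:vector} and \eqref{eq:assoc} the path $\psi(\bY)$ solves it with coefficient $(D\psi)F$. This is the expression of $F$ in the new chart.

Next let $f$ be a change of chart on $M$, and let $F'$ be the new expression of $F$. Transport turns the equation in the new chart into
\[
\int\dif_\nabla\bY^i=\int F'^{\,i}_c(\bY,f(X))\,\dif_\nabla f^c(X).
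\]
By \eqref{eq:vector}, this is \eqref{eq:rde} with coefficient $F'\,Df=F$.

The local solutions of Theorem \ref{thm:local} therefore patch together to a unique maximal one. Suppose it is defined on $[0,\tau)$ and $Y_{t_n}\to y$ for some $t_n\uparrow\tau$. Choose charts around $X_\tau$ and $y$, and cut off the $G_q$ away from $(X_\tau,y)$. By the uniform bound in (A3), the solution started at $t_n$ stays where the cutoff has no effect for a time independent of large $n$. This contradicts maximality.

(ii) The lifts are unchanged by transport, and they are related by pushforward under changes of chart on $N$ by Theorem \ref{thm:lift}(i). The displayed identity is the trace of \eqref{eq:rde}. Here we use Theorem \ref{thm:lift}(iii) on the left and Proposition \ref{prop:inv}(i) on the right.

(iii) By \eqref{eq:P}, $\cQ$ is a basis of $P$. By \eqref{eq:J} and \eqref{eq:sandwich}, the algebra morphism $\sigma$ annihilates $\lambda_y(J)-F\lambda_x(x+\xi)$. Thus $\lambda_y(\sigma J)=F\lambda_x(x+\xi)$. Since $J_+-\pi J\in\widehat\cK$, we also have $\sigma J=y+\sum_\gamma G_\gamma\xi^\gamma$. This proves \eqref{eq:geod}.

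(iv) For flat $N$ the left side of \eqref{eq:rde} is $\bY-Y_0$, and both claims follow from Proposition \ref{prop:inv}(i).

Let $\varphi$ be the algebra morphism from forests to Hoffman's quasi-shuffle algebra \cite{Hof00} for which $\varphi[h]_\gamma$ is $\varphi(h)$ followed by the letter $\gamma$. It is a Hopf morphism that factors through $B$, and $\bX$ is quasi-geometric when it factors through $\varphi$ \cite[\S3]{Fer25}. Let $\la\sigma_\gamma,h\ra$ be the coefficient of $\xi^\gamma$ in $\sigma h$. This is also the coefficient of the one-letter word $\gamma$ in $\varphi h$, so the coefficients of longer words are products of the $\sigma_\gamma$ in $U$. Taking $v=\sigma_\gamma$ in \eqref{eq:closed}, we find for every closed $\Psi$ with values in $\hB_+$ that
\begin{equation}\label{eq:qs}
\varphi\Psi=\varphi\sum_\gamma\big[\delta\la\sigma_\gamma,\Psi\ra\big]_\gamma.
\end{equation}
We apply this three times.

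For $\Psi=J_+$ it gives $\varphi J=y+\varphi\sum_\gamma[G_\gamma(x+\xi,J)]_\gamma$. As in Step 3 of Theorem \ref{thm:local}, it follows that \eqref{eq:davie} is the Davie expansion of $\dif Y=\sum_\gamma G_\gamma(X,Y)\,\dif\bX^{(\gamma)}$.

For $\Psi=\sfb_\beta(x,J)$, \eqref{eq:b} and \eqref{eq:sandwich} give $\sigma\Psi=(\sum_\gamma G_\gamma\xi^\gamma)^\beta$. So $Y^{(\beta)}$ is the integral against $\bX$ of the coefficients of this series. This is step 1 of the recursion in \cite[Theorem 5.2]{Fer25}. Given step 1, step 2 of that recursion says order by order that $\lambda_y(y+\sum G_\gamma w^\gamma)=F\lambda_x(x+w)$, which is \eqref{eq:geod}.

For $\Psi=h\succ_xk$ on the free system, $\la\sigma_\gamma,\Psi\ra=\eps(h)\la\sigma_\gamma,k\ra$. Then \eqref{eq:qs} shows that $\varphi(h\succ_xk)$ depends only on $\varphi h$ and $\varphi k$, and that $\varphi(h\succ_x[g]_\gamma)=\varphi[hg]_\gamma$. By \eqref{eq:Lgraft}, the higher terms of $\tY$ are therefore given by the usual lift of rough integrals \cite[Example 2.5]{Fer25}.
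\end{proof}

\begin{rem}
The right side of \eqref{eq:geod} is \'Emery's rule for transferring an increment along geodesics \cite{E90}. It solves the recursion of \cite[Theorem 5.2]{Fer25} in closed form. Restricting the operators $V_u$ to the dual of the quasi-shuffle algebra gives the pseudo bialgebra map that is conjectured in the introduction of \cite{KL23} to underlie that theorem.
\end{rem}

\begin{expl}[$3\le p<4$]\label{ex:34}
Let $M=\R^d$ be flat and $F=F(y)$. Only geodesics matter, so we take $\Gamma$ symmetric, and we write $\Gamma(u,v)^i=\Gamma^i_{jl}u^jv^l$. Inverting the Taylor series of $\exp_y$ gives
\[
\lambda_y(y+w)=w+\tfrac12\Gamma(w,w)+\tfrac16\big((\partial_w\Gamma)(w,w)+\Gamma(\Gamma(w,w),w)\big)+O(|w|^4).
\]
By \eqref{eq:J} and \eqref{eq:fix},
\[
J_1=F_a\xi^a,\qquad J_2=(\partial_{F_a}F_b)[\xi^a]_b-\tfrac12\Gamma(F_a,F_b)\bullet_{(ab)}.
\]
With $\kappa$ as in \eqref{eq:kappa}, we have $\pi([\xi^a]_b\,\xi^c)=\kappa^{abc}$ and $\pi(\bullet_{(ab)}\xi^c)=\bullet_{(abc)}-\kappa^{abc}-\kappa^{bac}$. Substituting into the degree three part of \eqref{eq:J}, and putting $R^{abc}_t=\la\bX_{0t},\kappa^{abc}\ra$, we obtain
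\begin{align*}
\dif Y={}&F_a\,\dif\bX^a-\tfrac12\Gamma(F_a,F_b)\,\dif\bX^{(ab)}
+\Big(\tfrac13\Gamma(\Gamma(F_a,F_b),F_c)-\tfrac16(\partial_{F_c}\Gamma)(F_a,F_b)\Big)\dif X^{(abc)}\\
&-\Gamma(\nabla_{F_a}F_b,F_c)\,\dif R^{abc}.
\end{align*}
The first line is the equation of \cite[Example 5.1]{Fer25}. The second is the new term. It is a Young integral against paths that are determined by $\bX$ and vanish when $\bX$ is quasi-geometric. Unlike the other terms, it involves the derivative of $F$.
\end{expl}

\section{A second-order calculus for rough paths without brackets}\label{sec:bare}

Now let $H$ be the Connes--Kreimer algebra on $d$ letters of weight one, so that $\bX$ is a branched rough path in Gubinelli's original sense. Let $O=\R^d$ be flat, and let $\cT$ be the span of the trees having an edge. The change of variable formulae of \cite{Kel12,BFT23} involve derivatives up to order $r$. We show that two derivatives suffice for a suitable splitting.

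\begin{lem}\label{lem:two}
$P\cap(\cT+H_+^3)=0$.
\end{lem}
\begin{proof}
The dual $U$ is the Grossman--Larson algebra. It has a basis of forests whose pairing with $H$ is diagonal, and $\frg$ is spanned by the trees. Denote its product by $\star$. For trees $\tau,\tau'$ we have $\tau\star\tau'=\tau\tau'+\tau\triangleright\tau'$, where $\tau\tau'$ is the forest with two components and $\triangleright$ is the pre-Lie grafting product.

Let $q\in P\cap(\cT+H_+^3)$. Since $q$ is primitive, it annihilates $\tau\star\tau'$. Since $q\in\cT+H_+^3$, it annihilates $\tau\tau'$ and all single vertices. Hence it annihilates $\tau\triangleright\tau'$. The single vertices generate $\frg$ under $\triangleright$ \cite{CL01}, so $q$ annihilates $\frg$. As $U_+=\frg+U_+^2$, we conclude that $q=0$.
\end{proof}

As in Lemma \ref{lem:C}, add to $\cT+H_+^3$ the orthogonal complement of $P+\cT+H_+^3$, taken in the multilinear parts of $H_+$. This gives a complement of $P$ that is preserved by linear maps. Let $\pi_x=\pi$ be the corresponding constant splitting. We write
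\[
[\bY^i,\bY^j]=\bY^{(ij)}=\bY^i\bY^j-Y^i_0Y^j_0-\int\bY^i\,\dif\bY^j-\int\bY^j\,\dif\bY^i.
\]

\begin{thm}[It\^o calculus at every regularity]\label{thm:bare}
Let $\bX$ be a branched $p$-rough path in $\R^d$, with $p\ge1$.
\begin{enumerate}
\item[(i)] Integrals against $X$ are Gubinelli's rough integrals. For every controlled path $\bY$ and every smooth $f$,
\[
f(\bY)=f(Y_0)+\int\partial_if(\bY)\,\dif\bY^i+\frac12\int\partial_{ij}f(\bY)\,\dif[\bY^i,\bY^j].
\]
\item[(ii)] The lift of $X$ is a consistent simple bracket extension of $\bX$. It is determined by $\bX$, and it vanishes on every forest that has a label of weight three or more.
\item[(iii)] Let $N$ be a manifold with an affine connection, and let $F_1,\ldots,F_d$ be smooth vector fields on it. The equation
\[
\dif\bY^i+\tfrac12\Gamma^i_{jl}(\bY)\,\dif[\bY^j,\bY^l]=F^i_a(\bY)\,\dif X^a
\]
does not depend on the chart. For each initial point it has a unique maximal solution, which is global unless it leaves every compact set. Its lifts form a branched rough path on $N$.
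\end{enumerate}
\end{thm}
\begin{proof}
Since $\pi\cT=0$, the proof of Proposition \ref{prop:inv}(i) gives $h\succ\xi^a=[h]_a$, which is the first claim. Since $\pi H_+^3=0$, the density in \eqref{eq:b} vanishes for $|\gamma|\ge3$. Hence $\bY^{(\gamma)}=0$ as a controlled path for these $\gamma$, and (i) follows from \eqref{eq:kelly}.

For (ii), the morphisms $\Lambda_t$ attached to $X$ are the identity on forests with labels of weight one. So the lift extends $\bX$, by (A2). The vanishing follows from \eqref{eq:Lgraft}.

For (iii), $\tG^i_{(jl)}$ is the symmetric part of $\Gamma^i_{jl}$ and the higher brackets vanish, so the equation is \eqref{eq:rde}. The arguments for Theorem \ref{thm:main}(i) and (ii) that concern $N$ use only \eqref{eq:assoc}, \eqref{eq:vector}, Theorem \ref{thm:lift} and Theorem \ref{thm:local}. These hold for any splitting.
\end{proof}

\begin{rem}
The higher corrections have been absorbed into the integral against the quadratic bracket. For $d=1$ and $3\le p<4$, the lemma forces $\xi\succ\sfb_2(\xi)=\frac13\xi^3-[\xi^2]$, where $\sfb_2(\xi)=\xi^2-2[\xi]$. The expansion of $\frac12\int f''(X)\,\dif[X,X]$ then contains the term $\frac16f'''(X_s)\la\bX_{st},\xi^3-3[\xi^2]\ra$, even if the trace of $[X,X]$ is zero. If a bracket extension of $\bX$ is already given, it need not be the one in (ii), and Theorem \ref{thm:main} is the result that respects it.
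\end{rem}

\section{Conclusions and further directions}\label{sec:concl}

The data used in \cite{Fer25} to integrate one-forms, namely a connection and a consistent simple bracket extension, also suffice to solve differential equations. We have not settled the following questions.

First, the proofs of Section \ref{sec:mfd} apply to every complement with the properties in Lemma \ref{lem:C}. All such complements give the same solution when $p<4$, when $\bX$ is quasi-geometric, or when $N$ is Euclidean space. We do not claim that they do so in general, and it would be useful to characterise a preferred one.

Second, by \eqref{eq:assoc} two transfer equations can be composed if both are read among the paths controlled by $\bX$. One could instead use $\tY$ as a new driver, with the splitting defined by the connection of $N$. We do not know whether $\cC$ can be chosen so that the two procedures always agree.

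Finally, the integral of Section \ref{sec:lift} makes it possible to write down equations for parallel transport and Cartan development at any regularity. It remains to be seen which of the results obtained for $p<3$ in \cite{ABCF22} continue to hold.

\end{document}
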